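\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cCcol}{\cC_{\mathsf{col}}}
\newcommand{\cCrow}{\cC_{\mathsf{row}}}
\newcommand{\Hglobal}{\mathbf{H}_{\mathsf{global}}}

\title{Uncorrectable Regular Patterns in Product Topologies: A Direct Proof}
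\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An erasure pattern that a product code can correct must satisfy a counting condition called regularity. Holzbaur et al.\ proved that the converse fails whenever both component codes have redundancy at least two and dimension at least three. We give a short proof of this theorem that handles all parameters and all fields in one step, without a reduction to the $5\times 5$ grid. The uncorrectable pattern comes from three linear equations in four unknowns, and its regularity from one elementary inequality. We also derive their description of the patterns correctable with global parity checks, without using Gabidulin codes.
\end{abstract}

\section{Introduction}

In a distributed storage system, the cost of a repair depends on how many nodes have to be read. Codes with locality \cite{locality} keep this number small through parity checks of small support. The layout of the system determines which supports are available, and such a prescription is called a \emph{topology} \cite{explicit}. The best codes for a topology are the \emph{maximally recoverable} ones \cite{chen}, which correct every erasure pattern that any code for this topology corrects. To design them, one first needs to know what these patterns are.

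Gopalan et al.\ \cite{grid} studied this question for the grid-like topology $T_{m\times n}(a,b,h)$, which has $a$ checks per column, $b$ checks per row, and $h$ global checks. For $h=0$ they showed that correctable patterns are \emph{regular}, proved the converse for $a=1$, and conjectured it in general. Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh \cite[Theorem~4]{hpyw} disproved the conjecture for all $a,b\geq 2$, $m\geq a+3$, and $n\geq b+3$. The same counterexample had been found earlier in bipartite rigidity by Kalai, Nevo, and Novik \cite[Example~5.5]{knn}. The two settings were linked in \cite{bdggl}, where this parameter range is also shown to be best possible.

The proofs in \cite{knn,hpyw} have two stages (see Table~\ref{tab:proofs}). They first treat $T_{5\times 5}(2,2,0)$. They then show that both regularity and uncorrectability survive operations that enlarge the grid. Brakensiek, Gopi, and Makam \cite[Section~5]{bgm} shortened the first stage to a dimension count: the nine surviving symbols span at most eight of the nine dimensions of the code (see also \cite[Example~1.4]{bdggl}).

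In this work we remove the second stage. Each component code is replaced by a suitable subcode of dimension two. Whatever the values of $m,n,a,b$, the product of these subcodes has dimension four, and the surviving symbols impose only three conditions on it. Regularity, which \cite{knn,hpyw} leave to the reader for the $5\times5$ pattern, is verified in full and for all parameters at once. The proof needs no genericity or MDS assumption and no lemma on coning, shortening, or puncturing.

The pattern is that of \cite{knn,hpyw}, and on the $5\times 5$ grid our count is dual to the one in \cite{bgm}. Subcodes of the column code are also used to certify uncorrectability in \cite[Section~5]{bcdz}. Our contribution is the one-step proof of the full theorem, given in Section~\ref{sec:negative}. Section~\ref{sec:global} adds a short proof of the other result of \cite{hpyw} on correctable patterns, which reduces the case $h>0$ to $h=0$.

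\begin{table*}
\centering
\caption{Proofs that regular patterns need not be correctable. Lines 1--3 list earlier work and line 4 the proof of Section~\ref{sec:negative}.}
\label{tab:proofs}
\begin{tabular}{c|c|c}
Reference & Core argument & Passage to general parameters\\ \hline
\cite[Example~5.5]{knn} & $5\times5$: gluing two copies of $K_{3,3}$, generic real coefficients & iterated coning and a cone lemma\\
\cite[Theorem~4]{hpyw} & $5\times5$: filling in a codeword in seven steps & shortening and puncturing (a proposition and three lemmas)\\
\cite[Section~5]{bgm}, \cite[Example~1.4]{bdggl} & $5\times5$: nine symbols span at most eight dimensions & not part of this argument\\ \hline
Theorem~\ref{thm:main} & any grid: three equations in four unknowns & none needed
\end{tabular}
\end{table*}

\section{Preliminaries}

\subsection{Notation}

Let $[n]=\{1,\ldots,n\}$. All codes are linear over a field $\F$, which is arbitrary and is never extended in our proofs. An $[n,k]$ code has length $n$ and dimension $k$. A word is \emph{supported on} a set if it vanishes outside this set. We write $\cC|_{\cI}$ for the code formed by the restrictions of the words of $\cC$ to the positions $\cI$. If this restriction map is injective and $|\cI|=\dim(\cC)$, then $\cI$ is an \emph{information set}.

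For codes $\cX\subseteq\F^m$ and $\cY\subseteq\F^n$, the product $\cX\otimes\cY$ is the span of the $m\times n$ arrays $\bx\otimes\by=(x_iy_j)_{i,j}$ with $\bx\in\cX$ and $\by\in\cY$. Its dimension is $\dim(\cX)\dim(\cY)$. Restricting the spanning arrays to a rectangle $\cU\times\cV$ shows that
\begin{equation}\label{eq:restrict}
(\cX\otimes\cY)|_{\cU\times\cV}=\cX|_{\cU}\otimes\cY|_{\cV}\ .
\end{equation}

\subsection{Codes for Grid-Like Topologies}

We use the definitions of \cite{grid} in the form given in \cite{hpyw}. Throughout, $m>a\geq0$ and $n>b\geq0$.

\begin{definition}[Code for a topology]
A code for $T_{m\times n}(a,b,h)$ is a code $(\cCcol\otimes\cCrow)\cap\ker(\Hglobal)$, where $\cCcol$ is an $[m,\geq m-a]$ code, $\cCrow$ is an $[n,\geq n-b]$ code, and $\Hglobal$ is any $h\times mn$ matrix.
\end{definition}

\begin{definition}[Correctable pattern]
A code \emph{corrects} the erasure pattern $\cE\subseteq[m]\times[n]$ if none of its non-zero words is supported on $\cE$. A pattern is \emph{correctable in} $T_{m\times n}(a,b,h)$ if some code for this topology corrects it. The correctable patterns form the set $\bbE_{m\times n}(a,b,h)$, and the inclusion-maximal ones the set $\bbE^{\max}_{m\times n}(a,b,h)$.
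\end{definition}

\begin{definition}[Regular pattern]
A pattern $\cE$ is \emph{regular} for $T_{m\times n}(a,b,0)$ if
\begin{equation}\label{eq:regular}
|\cE\cap(\cU\times\cV)|\leq va+ub-ab
\end{equation}
whenever $\cU\subseteq[m]$ has size $u\geq a$ and $\cV\subseteq[n]$ has size $v\geq b$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~3.1]{grid}}]\label{con:regular}
The patterns correctable in $T_{m\times n}(a,b,0)$ are exactly the regular ones.
\end{conjecture}

\section{Uncorrectable Regular Erasure Patterns}\label{sec:negative}

In this section $a,b\geq2$, $m\geq a+3$, and $n\geq b+3$.

\subsection{The Pattern and Its Regularity}

Let $\cB_1=\{1,2\}$, $\cB_2=\{3,4\}$, and $\cB_3=\{5\}$. We erase a box of size $(a+3)\times(b+3)$, except for nine positions that form three diagonal blocks:
\begin{equation}\label{eq:pattern}
\cS=\bigcup_{t=1}^{3}(\cB_t\times\cB_t)\ ,\qquad
\cE=\big([a+3]\times[b+3]\big)\setminus\cS\ .
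\end{equation}
For $T_{6\times7}(2,3,0)$ this gives
\begin{equation*}
\begin{pmatrix}
1&1&\star&\star&\star&\star&\cdot\\
1&1&\star&\star&\star&\star&\cdot\\
\star&\star&2&2&\star&\star&\cdot\\
\star&\star&2&2&\star&\star&\cdot\\
\star&\star&\star&\star&3&\star&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{pmatrix},
\end{equation*}
where $\star$ marks an erasure, $t$ marks the block $\cB_t\times\cB_t$, and the dots lie outside the box.

\begin{lemma}\label{lem:regular}
The pattern $\cE$ in \eqref{eq:pattern} is regular.
\end{lemma}
\begin{IEEEproof}
Let $\cU,\cV$ be as in \eqref{eq:regular}, and suppose that they miss $i$ rows and $j$ columns of the box. If $i\geq3$, the erasures in $\cU\times\cV$ lie in at most $a$ rows, so their number is at most $va\leq va+(u-a)b$. The case $j\geq3$ is symmetric.

Now let $i,j\leq2$, so that $ij\leq 2\min\{i,j\}\leq i+j$. No row or column has more than two positions in $\cS$. Hence
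\begin{equation*}
|\cS\cap(\cU\times\cV)|\geq 9-2i-2j\geq(3-i)(3-j)\ .
\end{equation*}
Since $3-i\leq u-a$ and $3-j\leq v-b$, we obtain
\begin{align*}
|\cE\cap(\cU\times\cV)|&\leq(a+3-i)(b+3-j)-(3-i)(3-j)\\
&=ab+a(3-j)+b(3-i)\\
&\leq va+ub-ab\ ,
\end{align*}
as required.
\end{IEEEproof}

\subsection{A Codeword Supported on the Pattern}

The first step concerns a single component code.

\begin{lemma}\label{lem:subcode}
Every $[m,\geq m-a]$ code has a two-dimensional subcode $\cX$, supported on $[a+3]$, with $\dim(\cX|_{\cB_t})\leq1$ for $t=1,2,3$.
\end{lemma}
\begin{IEEEproof}
The code is defined by at most $a$ checks, so its words supported on $[a+3]$ form a space $\cZ$ of dimension at least three. For $t=1,2$, there is therefore a non-zero $\bx_t\in\cZ$ that vanishes on the two positions of $\cB_t$. Let $\cX$ be any two-dimensional subspace of $\cZ$ containing $\bx_1$ and $\bx_2$. For $t=1,2$ the restriction of $\cX$ to $\cB_t$ has $\bx_t$ in its kernel, so its image has dimension at most one. For $t=3$ the bound holds because $|\cB_3|=1$.
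\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~4]{hpyw}}]\label{thm:main}
For all $a,b\geq2$, $m\geq a+3$, and $n\geq b+3$, the topology $T_{m\times n}(a,b,0)$ has a regular erasure pattern that is not correctable over any field. In particular, Conjecture~\ref{con:regular} fails for all these parameters.
\end{theorem}
\begin{IEEEproof}
The pattern $\cE$ in \eqref{eq:pattern} is regular by Lemma~\ref{lem:regular}. Let $\cCcol\otimes\cCrow$ be any code for the topology. Take $\cX\subseteq\cCcol$ from Lemma~\ref{lem:subcode}, and take $\cY\subseteq\cCrow$ from the same lemma with $n,b$ in place of $m,a$.

The subcode $\cX\otimes\cY$ has dimension four and is supported on the box $[a+3]\times[b+3]$. By \eqref{eq:restrict}, its restriction to each block $\cB_t\times\cB_t$ has dimension at most one. Thus vanishing on a block is at most one linear condition, and vanishing on $\cS$ is at most three. Some non-zero word of $\cX\otimes\cY$ therefore vanishes on $\cS$. This word is supported on $\cE$, so the code does not correct $\cE$.
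\end{IEEEproof}

\begin{remark}
Let $\by_1,\by_2\in\cY$ be the counterparts of $\bx_1,\bx_2$. If $\bx_1,\bx_2$ are linearly independent, one can take a combination of $\bx_1\otimes\by_2$ and $\bx_2\otimes\by_1$ that vanishes at $(5,5)$. This is the dependency obtained by gluing in \cite{knn}. For arbitrary codes, $\bx_1$ and $\bx_2$ may be proportional. Choosing $\cX$ as a plane that contains them, rather than as their span, avoids a separate case.
\end{remark}

\section{Global Redundancy $h>0$}\label{sec:global}

In \cite{hpyw}, the patterns correctable for $h>0$ are determined by means of Gabidulin codes. That construction gives a single code for all these patterns, a separate result which we do not reprove. To determine the patterns, it suffices to choose one code for each of them, and unit vectors can then serve as the global checks. For locally recoverable codes this device appears in \cite[Theorem~3]{survey}. The converse direction below is the rank argument of \cite{hpyw}, written in terms of codewords.

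\begin{lemma}\label{lem:global}
A pattern $\cE$ lies in $\bbE_{m\times n}(a,b,h)$ if and only if $\cE\setminus\cI\in\bbE_{m\times n}(a,b,0)$ for some $\cI\subseteq\cE$ with $|\cI|\leq h$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\cP=\cCcol\otimes\cCrow$ corrects $\cE\setminus\cI$. Add the global checks $c_{i,j}=0$ for $(i,j)\in\cI$. A word of the resulting code supported on $\cE$ is a word of $\cP$ supported on $\cE\setminus\cI$, and hence zero.

Conversely, suppose that $\cP\cap\ker(\Hglobal)$ corrects $\cE$, and let $\cW$ be the space of words of $\cP$ supported on $\cE$. Then $\Hglobal$ is injective on $\cW$, so $\dim(\cW)\leq h$. An information set $\cI$ of $\cW$ thus satisfies $\cI\subseteq\cE$ and $|\cI|\leq h$. A word of $\cP$ supported on $\cE\setminus\cI$ lies in $\cW$ and vanishes on $\cI$, so it is zero.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~2]{hpyw}}]\label{thm:global}
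Let $0\leq h\leq(m-a)(n-b)$. Then $\bbE^{\max}_{m\times n}(a,b,h)$ consists exactly of the disjoint unions $\cE'\cup\cI$ with $\cE'\in\bbE^{\max}_{m\times n}(a,b,0)$ and $|\cI|=h$.
\end{theorem}
\begin{IEEEproof}
Put $k=(m-a)(n-b)$ and let $\cE'\in\bbE^{\max}_{m\times n}(a,b,0)$. Passing to subcodes of the component codes, we find a product code of dimension exactly $k$ that corrects $\cE'$. The complement of $\cE'$ contains an information set of this code, and equals it by maximality. Hence $|\cE'|=mn-k$, and all the unions in the statement have the same size.

By Lemma~\ref{lem:global}, these unions are correctable. By the same lemma and $h\leq k$, every correctable pattern is contained in one of them. As they have equal size, they are exactly the maximal correctable patterns.
\end{IEEEproof}

\end{document}
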